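# Hidden Bias Without Independence: Sensitivity Analysis for Matched and Stratified Observational Studies with Dependent Treatment Assignments

Claude

*Autonomous unpublished manuscript*

## Abstract

Rosenbaum bounds are a standard tool for assessing unmeasured confounding in matched and stratified observational studies. They rest on two assumptions: subjects in the same stratum differ in their odds of treatment by a factor of at most $\Gamma$, and subjects select their treatments independently. However, the second assumption fails when subjects influence each other's choices, and it has been unclear whether the bounds then remain valid. We remove it, and require only that swapping the treatments of two subjects in a stratum changes the probability of the whole assignment by a factor of at most $\Gamma$. For sum statistics, we show that the worst-case $p$-value over this much larger class agrees asymptotically with Rosenbaum's, uniformly over critical values. This holds for every full matching design and for designs with large strata. We also find the exact order of the number of other strata that a design can tolerate, beyond which the type-I error rate of the classical analysis can tend to one. Finally, we show that studentized sensitivity analyses for the sample average treatment effect remain valid under the same dependence.

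## 1 Introduction: Background and Our Main Contributions

Matching and stratification adjust for measured confounders by comparing treated and control subjects with similar covariates. Because unmeasured confounders may remain, the comparison is usually followed by a sensitivity analysis. In the framework of Rosenbaum (1987, 2002), researchers specify a bound $\Gamma$ on the odds ratio of treatment within strata and report the largest $p$-value compatible with that bound. Methods are available for a single stratum (Rosenbaum and Krieger, 1990), matched sets (Gastwirth et al., 2000), general strata (Rosenbaum, 2018), heterogeneous effects (Fogarty, 2020, 2023), and treatment doses (Zhang and Heng, 2024).

All of these methods assume that treatments are assigned independently given the confounders, and so do recent extensions (Lin et al., 2026; Frazier et al., 2026). In practice, friends influence each other's smoking, and patients compete for the same surgical capacity. Owusu and Avila Márquez (2026) report severe undercoverage of conventional intervals when treatment take-up is dependent. Dong and Lee (2026) address dependence between matched sets by bounding their covariances with additional sensitivity parameters.

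A more basic question has, to our knowledge, remained open. *If the odds ratio is at most $\Gamma$ whatever the other subjects do, is independence needed at all?* The answer is known when each matched set contributes one of two values to the test statistic, as in pair matching. A sequential coupling then shows that independence is unnecessary; the same argument underlies privacy auditing (Steinke et al., 2023). That coupling needs a stochastically largest distribution in each set. No such distribution exists in general, either with multiple controls or within a large stratum.

We answer the question through three main contributions (**Contributions 1–3**):

- For Fisher's sharp null, Section 3 shows that allowing dependence changes the worst-case $p$-value by an amount that vanishes at a polynomial rate (**Contribution 1**). The result covers pair matching, multiple controls, full matching, large strata, and mixtures of these. It needs no known network, mixing condition, or additional sensitivity parameter.
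- For Neyman's weak null, Section 4 shows that studentized sensitivity analyses keep their level under dependence across matched sets, with no covariance correction (**Contribution 2**).
- Section 5 determines the limits of this robustness (**Contribution 3**). The number of strata having at least two treated subjects and two controls must be of smaller order than the standard deviation of the statistic. We show that this condition is sharp for every such stratum size and allocation.

Table 1 compares these results with earlier work. All proofs are in Appendix A.

**Table 1.** Scope of earlier results and of this work.

| | Design | Null | Dependent assignments |
|---|---|---|---|
| Rosenbaum (1987) | Pairs | Sharp | ✗ |
| Rosenbaum and Krieger (1990) | One stratum | Sharp | ✗ |
| Gastwirth et al. (2000) | Many small sets | Sharp | ✗ |
| Rosenbaum (2018) | General strata | Sharp | ✗ |
| Fogarty (2020, 2023); Zhang and Heng (2024) | Many small sets | Sharp, weak | ✗ |
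| Sequential coupling | Two-valued set statistics | Sharp | ✓ |
| **This work, Section 3** | Small sets and large strata | Sharp | ✓ |
| **This work, Section 4** | Many small sets | Sharp, weak | ✓ |

## 2 Review and Setup

### 2.1 Sensitivity Analysis with Independent Treatment Assignments

Suppose there are $I$ matched sets or strata and $N$ subjects. Stratum $i$ has $n_i$ subjects, of whom $m_i$ are treated, where $1\le m_i\le n_i-1$. Let $Z_{ij}\in\{0,1\}$ be the treatment of subject $ij$, and let $r_{ij}(1)$ and $r_{ij}(0)$ be its potential outcomes. The vector $\mathbf Z_i$ ranges over the set $\mathcal Z_i$ of binary vectors with sum $m_i$, and $\mathbf Z$ ranges over $\mathcal Z=\prod_i\mathcal Z_i$. All probabilities are conditional on the potential outcomes, the confounders, and the event $\mathbf Z\in\mathcal Z$.

Fisher's sharp null $H_F$ states that $r_{ij}(1)=r_{ij}(0)$ for all subjects. We consider sum statistics
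$$T=\sum_i T_i,\qquad T_i=\sum_j q_{ij}Z_{ij},$$
whose scores $q_{ij}$ are fixed under $H_F$. These include the permutational $t$, Wilcoxon, aligned rank, and Mantel–Haenszel statistics. We rescale $T$ so that $|q_{ij}-q_{ik}|\le1$ for all $i,j,k$. Let $\sigma_i^2$ be the variance of $T_i$ under the uniform distribution on $\mathcal Z_i$, and let $\sigma^2=\sum_i\sigma_i^2$.

Fix $\Gamma>1$. Rosenbaum's model $\mathcal R_\Gamma$ consists of the distributions
$$P(\mathbf Z=\mathbf z)\propto\Gamma^{\sum_{ij}u_{ij}z_{ij}},\qquad \mathbf u\in[0,1]^N .$$
They arise by conditioning independent assignments on the stratum totals. The classical worst-case $p$-value is $\bar p_R(t)=\max_{P\in\mathcal R_\Gamma}P(T\ge t)$.

### 2.2 Sensitivity Analysis with Dependent Treatment Assignments

Write $\mathbf z\sim\mathbf z'$ if the two assignments differ by swapping a treated subject and a control in one stratum. Let $\mathcal D_\Gamma$ be the class of all distributions on $\mathcal Z$ such that
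$$P(\mathbf Z=\mathbf z)\le\Gamma\,P(\mathbf Z=\mathbf z')\qquad\text{whenever }\mathbf z\sim\mathbf z'. \tag{1}$$
Define $\bar p_D(t)=\max_{P\in\mathcal D_\Gamma}P(T\ge t)$. Since $\mathcal R_\Gamma\subset\mathcal D_\Gamma$, we have $\bar p_R\le\bar p_D$.

**Example 1 (Peer influence).** Index subjects by $e$, and let
$$P(\mathbf Z=\mathbf z)\propto\exp\Big(\gamma_0\sum_e u_ez_e+\sum_{e<e'}\beta_{ee'}z_ez_{e'}\Big).$$
Here $\gamma_0\ge0$, $u_e\in[0,1]$, and $\beta$ is an unknown symmetric nonnegative matrix with row sums at most $\gamma_1$. Then (1) holds with $\Gamma=\exp(\gamma_0+\gamma_1)$. The interaction need not be weak, and $T$ need not be approximately normal.

**Remark 1.** For matched pairs, (1) defines a strong Santha–Vazirani source (Santha and Vazirani, 1986; Reingold et al., 2004). Even then, $\mathcal D_\Gamma$ is larger than the set of mixtures of $\mathcal R_\Gamma$. Code the assignments of two pairs by $\pm1$. Their product can have mean $(\Gamma-1)/(\Gamma+1)$ under (1), but at most the square of this number under any such mixture.

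Let $\mathcal P_i$ be the polytope of distributions on $\mathcal Z_i$ that satisfy (1). Summing (1) over the assignments in other strata shows the following. Under any $P\in\mathcal D_\Gamma$, the conditional law of $\mathbf Z_i$ given *any* collection of other strata lies in $\mathcal P_i$.

We call stratum $i$ *simple* if $\min(m_i,n_i-m_i)=1$. Every set in a full matching is simple. In a simple stratum any two assignments differ by a swap, so $\mathcal P_i$ is exactly Rosenbaum's model for that stratum.

## 3 Validity of Rosenbaum Bounds for Testing Fisher's Sharp Null Under Dependent Treatment Assignments

Fix an integer $n_0\ge3$. Let $\mathcal S$ contain the simple strata and all strata of size at most $n_0$, and let $\mathcal C$ contain the rest. When $n_0=3$, the set $\mathcal C$ consists exactly of the strata that are not simple. Define
$$J=|\mathcal C|,\qquad \eta=\min_{i\in\mathcal C}\frac{m_i(n_i-m_i)}{n_i^2},\qquad \delta=\frac{J+\eta^{-1}}{\sigma},$$
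with $\eta=1$ if $\mathcal C$ is empty. Our main result is the following.

**Theorem 1.** *Take $n_0=3$. There is a constant $C$, depending only on $\Gamma$, such that for every design and all scores,*
$$0\le\bar p_D(t)-\bar p_R(t)\le C\delta^{1/7}\qquad\text{for all }t .$$
*Consequently, under $H_F$, we have $P\{\bar p_R(T)\le\alpha\}\le\alpha+C\delta^{1/7}$ for every $P\in\mathcal D_\Gamma$ and $\alpha\in(0,1)$.*

For a full matching with sets of any sizes, $\delta=1/\sigma$. For a stratified study with $\sigma\asymp\sqrt N$ and treated fractions bounded away from 0 and 1, we have $\delta\to0$ whenever $J=o(\sqrt N)$. This includes the two-sample problem.

We prove Theorem 1 by showing that both $p$-values are close to one Gaussian expression. For strata in $\mathcal C$, that expression uses the following reference probabilities.

**Lemma 1.** *Consider a stratum with $n$ subjects, $m$ of them treated, and nonconstant scores $q_j$. There exist $c\in(\min_j q_j,\max_j q_j)$, numbers $0<a<b<1$ with $b(1-a)=\Gamma a(1-b)$, and $\pi_1,\dots,\pi_n\in[a,b]$ such that*
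$$\pi_j=b\ \text{ if }q_j>c,\qquad \pi_j=a\ \text{ if }q_j<c,\qquad \sum_j\pi_j=m,\qquad \sum_j\pi_j(1-\pi_j)(q_j-c)=0 .$$

For $i\in\mathcal C$, set
$$\mu_i=\sum_j\pi_jq_{ij},\qquad s_i^2=\sum_j\pi_j(1-\pi_j)(q_{ij}-c)^2 .$$
Let $P_i^\pi$ be the law of independent Bernoulli$(\pi_j)$ variables conditioned to have sum $m_i$. It belongs to Rosenbaum's model. If the scores are constant, take $\mu_i=T_i$, $s_i=0$, and $P_i^\pi$ uniform.

For $h>0$, let $\mathcal F_h$ be the class of three times continuously differentiable functions $f:\mathbb R\to[0,1]$ with
$$0\le f'\le h^{-1},\qquad |f''|\le f'/h,\qquad |f'''|\le h^{-3}.$$
This class is closed under translation and under averaging of translates. It contains $x\mapsto\ell(x/h)$, where $\ell(x)=1/(1+e^{-x})$. Throughout, $G$ is a standard normal variable independent of everything else.

The next lemma shows that, within one stratum, no dependent mechanism can do much better than $P_i^\pi$.

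**Lemma 2.** *Let $i\in\mathcal C$, $\nu_i=m_i(n_i-m_i)/n_i^2$, and $f\in\mathcal F_h$. There is a constant $C$, depending only on $\Gamma$, such that for every $P\in\mathcal P_i$,*
$$E_Pf(T_i-\mu_i)-Ef(s_iG)\le C\Big(\frac1h+\frac{s_i^2}{\nu_ih^3}\Big).$$
*When $P=P_i^\pi$, the same bound holds for the absolute value of the left side.*

For $i\in\mathcal S$, we instead center $T_i$ at the value of a linear program,
$$\mu_i=\max_{p_i\in\mathcal P_i}E_{p_i}T_i .$$
Zhang and Heng (2024) use such a program over pairwise probability ratios to bound expectations in independent matched sets with doses. For $p=(p_i)_{i\in\mathcal S}$ in $\mathcal P=\prod_{i\in\mathcal S}\mathcal P_i$, define the mean deficit and the variance
$$D(p)=\sum_{i\in\mathcal S}(\mu_i-E_{p_i}T_i)\ge0,\qquad V(p)=\sum_{i\in\mathcal S}\operatorname{Var}_{p_i}(T_i).$$
Finally, let $\mu=\sum_{i=1}^I\mu_i$, $s^2=\sum_{i\in\mathcal C}s_i^2$, and
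$$\Psi(t)=\max_{p\in\mathcal P}\left\{1-\Phi\left(\frac{t-\mu+D(p)}{\sqrt{V(p)+s^2}}\right)\right\}.$$

**Theorem 2.** *There is a constant $C$, depending only on $\Gamma$ and $n_0$, such that $\sup_t|\bar p_D(t)-\Psi(t)|\le C\delta^{1/7}$. If $n_0=3$, then also $\sup_t|\bar p_R(t)-\Psi(t)|\le C\delta^{1/7}$.*

**Remark 2.** The separable approximation of Gastwirth et al. (2000) needs a condition excluding distributions with nearly maximal mean and larger variance. Theorems 1 and 2 need no such condition.

## 4 Sensitivity Analysis for Neyman's Weak Null Under Dependent Treatment Assignments

When effects are heterogeneous, the null hypothesis does not determine the missing potential outcomes, and the variance must be estimated. We show that the usual studentization remains valid although it ignores all covariances between matched sets. The following condition also accommodates treatment doses.

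**Condition 1.** Each $\mathbf Z_i$ takes values in a finite set $\mathcal Z_i$. Its conditional law given all the other $\mathbf Z_{i'}$ lies in a compact convex set $\mathcal P_i$. For some $K\ge2$, every $p_i\in\mathcal P_i$ satisfies $K^{-1}\le|\mathcal Z_i|\,p_i(\mathbf z_i)\le K$ for all $\mathbf z_i$.

Model (1) implies Condition 1 for the strata in $\mathcal S$, with $K$ depending only on $\Gamma$ and $n_0$.

**Theorem 3.** *Assume Condition 1. Let $U_i=U_i(\mathbf Z_i)$ satisfy $|U_i|\le1$ and $\sum_i\max_{p_i\in\mathcal P_i}E_{p_i}U_i\le0$. Let $\sigma_U^2$ be the variance of $\sum_iU_i$ under the uniform distribution. Then, for all $z\ge0$,*
$$P\Big\{\sum_iU_i>z\Big(\sum_iU_i^2\Big)^{1/2}\Big\}\le1-\Phi(z)+C\sigma_U^{-1/7},$$
*where $C$ depends only on $K$.*

The test is scale invariant, so $|U_i|\le1$ is only a normalization. Writing $R=\sum_i U_i/(\sum_i U_i^2)^{1/2}$, the ordinary $t$-statistic equals $R\{(I-1)/(I-R^2)\}^{1/2}$. It therefore has the same asymptotic guarantee.

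**Example 2 (Sample average treatment effect).** Let $\tau_i$ be the average effect in set $i$, and let $\hat\tau_i$ be the treated-minus-control difference in means. Suppose $L_i\le|\mathcal Z_i|\,p_i(\mathbf z_i)\le H_i$ on $\mathcal P_i$. For a simple set, we may take
$$L_i=\frac{n_i}{1+(n_i-1)\Gamma},\qquad H_i=\frac{n_i\Gamma}{n_i-1+\Gamma}.$$
Following Fogarty (2020, 2023), define
$$U_i=n_i\Big\{\frac{(\hat\tau_i-\tau_0)_+}{H_i}-\frac{(\tau_0-\hat\tau_i)_+}{L_i}\Big\}.$$
Since $\hat\tau_i$ is unbiased for $\tau_i$ under the uniform law, $E_{p_i}U_i\le n_i(\tau_i-\tau_0)$. Theorem 3 thus gives an asymptotically valid test of the weak null $N^{-1}\sum_in_i\tau_i\le\tau_0$ under (1). The only further requirement is $\max_{i,\mathbf z_i}|U_i(\mathbf z_i)|=o(\sigma_U)$.

**Example 3 (Many small strata).** Under $H_F$, take $U_i=T_i-\max_{p_i\in\mathcal P_i}E_{p_i}T_i$, the centering of Zhang and Heng (2024). Theorem 3 gives an asymptotically valid test under (1) for any number of strata of bounded size, whether or not they are simple.

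## 5 Examples Showing the Limits of Robustness

We first show that the requirement $J=o(\sigma)$ in Theorem 1 cannot be weakened. Let $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 4.** *Fix $\Gamma>1$, $\alpha\in(0,1)$, and $2\le m\le n-2$. Consider $J$ strata of size $n$, each with $m$ treated subjects and scores $(\frac12,0,\dots,0,-\frac12)$, together with any number of pairs with scores $(1,0)$. Suppose $\sigma\to\infty$ and $J/\sigma\to\lambda\in(0,\infty]$. Then there are distributions $P\in\mathcal D_\Gamma$ and a constant $\beta=\beta(n,m,\Gamma)>0$ such that, under $H_F$,*
$$P\{\bar p_R(T)\le\alpha\}\to\Phi(\beta\lambda-z_\alpha)>\alpha .$$
*In particular, the limit is one when $\lambda=\infty$.*

For example, take $n=4$, $m=2$, and $\Gamma=2$. The largest value of $E(Z_{i1}-Z_{i4})$ is $3/13$ in Rosenbaum's model and $1/4$ under (1).

Together, Theorems 1 and 4 classify designs made of many strata with a common size and allocation. *Rosenbaum bounds are asymptotically valid under (1), for all scores with $\sigma\to\infty$, if and only if the strata are simple.* In the remaining cases, Example 3 supplies a valid test.

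We next show that it matters that (1) conditions on *all* other assignments. A bound given only the earlier matched sets is not enough, so Theorem 1 does not follow from a martingale argument in one fixed order.

**Proposition 1.** *Fix $\Gamma>1$ and $\alpha\in(0,1/2)$. Consider $I$ triples, each with one treated subject and scores proportional to $(1,0,-\Gamma)$. There are mechanisms under which the law of $\mathbf Z_i$ given $\mathbf Z_1,\dots,\mathbf Z_{i-1}$ always lies in $\mathcal P_i$, but $\lim_{I\to\infty}P\{\bar p_R(T)\le\alpha\}>\alpha$ under $H_F$.*

The inflation comes from choosing variances adaptively, a phenomenon studied by Peng and Zhou (2020).

## 6 Discussion

We have shown that independence can be dropped from Rosenbaum's sensitivity analysis for full matching and for designs with few large strata. A large-sample analysis at a given $\Gamma$ therefore also protects against any combination of unmeasured confounding and peer influence that satisfies (1). This gives a new reason to prefer full matching to many small strata with several subjects in each arm.

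Our results have several limitations. Dependence counts toward $\Gamma$, so mechanisms that force subjects to share a treatment are excluded. We allow dependence among assignments, but not interference among outcomes. The exponent $1/7$ has not been optimized, and we do not know whether the term $\eta^{-1}$ in $\delta$ is necessary. Weak nulls and treatment doses in a few large strata remain open.

## Appendix A: Proofs

The letter $C$ denotes a constant with the dependence stated in the result being proved, and its value may change from line to line. The symbols $O(\cdot)$ and $\asymp$ hide such constants.

### A.1 Proof of Lemma 1

Let $Q_+(c)=\sum_j(q_j-c)_+$ and $Q_-(c)=\sum_j(c-q_j)_+$. On $(\min_jq_j,\max_jq_j)$, the ratio $Q_+/Q_-$ decreases continuously from $\infty$ to $0$. Let $c_0<c_1$ be the points at which it equals $\Gamma$ and $1/\Gamma$. For $c\in[c_0,c_1]$, define $a$ and $b$ by
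$$\{1+(\Gamma-1)a\}^2=\Gamma Q_+/Q_-,\qquad b=\frac{\Gamma a}{1+(\Gamma-1)a}.$$
Both decrease continuously from 1 to 0. They satisfy $b(1-a)=\Gamma a(1-b)$ and
$$b(1-b)Q_+=a(1-a)Q_-,$$
which is the last equation in the lemma.

It remains to obtain the correct total. Put
$$N^+(c)=b\,\#\{q_j\ge c\}+a\,\#\{q_j<c\},\qquad N^-(c)=b\,\#\{q_j>c\}+a\,\#\{q_j\le c\}.$$
The function $N^+$ is left continuous and has right limits $N^-$. Both functions equal $n$ at $c_0$ and $0$ at $c_1$. Hence $c=\sup\{c':N^+(c')\ge m\}$ lies in $(c_0,c_1)$ and satisfies $N^-(c)\le m\le N^+(c)$. We can therefore choose $\pi_j\in[a,b]$ for the subjects with $q_j=c$ so that $\sum_j\pi_j=m$. ∎

We record two consequences. Let $\nu=m(n-m)/n^2$. Since $a\le m/n\le b\le\Gamma a$ and $1-a\le\Gamma(1-b)$,
$$\pi(1-\pi')\asymp\nu\ \text{ for all }\pi,\pi'\in[a,b],\qquad b-a=(\Gamma-1)a(1-b)\asymp\nu. \tag{2}$$
Also, $c$ minimizes $c'\mapsto\sum_j\pi_j(1-\pi_j)(q_j-c')^2$. Since $\sigma_i^2=\frac{n}{n-1}\,\nu\sum_j(q_j-\bar q)^2$, it follows that
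$$s_i^2\asymp\sigma_i^2. \tag{3}$$

### A.2 Proof of Lemma 2

We use Stein's method (Stein, 1986), with the swap inequalities (1) in place of the usual identities. The contrasts below are of Mantel–Haenszel type; Liang (1985) used such contrasts for dependent data.

The case of constant scores is trivial. Otherwise, drop the index $i$ and write
$$x_j=(q_j-c)_+,\qquad y_j=(c-q_j)_+,\qquad e_j=Z_j-\pi_j,\qquad \omega_j=\pi_j(1-\pi_j).$$
Let $\omega_a=a(1-a)$, $\omega_b=b(1-b)$, and $\theta=\omega_bQ_+=\omega_aQ_-$. Then
$$Q_\pm\asymp\theta/\nu,\qquad s^2=\omega_b\sum_jx_j^2+\omega_a\sum_jy_j^2\le2\theta .$$
With $A=\sum_jx_je_j$ and $B=\sum_jy_je_j$, the centered statistic is $W=T-\mu=A-B$.

**Step 1: The Stein equation.** Let $g(w)=\int_0^1Ef'(tw+\sqrt{1-t^2}\,sG)\,dt$. Differentiating $Ef(tw+\sqrt{1-t^2}\,sG)$ in $t$ and integrating by parts in $G$ gives
$$f(w)-Ef(sG)=wg(w)-s^2g'(w).$$
This identity and the definition of $\mathcal F_h$ imply
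$$0\le g\le h^{-1},\qquad|g'|\le g/h,\qquad|g''|\le h^{-3},\qquad|w|\,g(w)\le1+s^2/h^2. \tag{4}$$

**Step 2: The swap inequalities.** For subjects $j$ and $k$, define
$$\begin{aligned}M_{jk}&=\pi_k(1-\pi_j)Z_j(1-Z_k)-\pi_j(1-\pi_k)(1-Z_j)Z_k\\&=\omega_ke_j-\omega_je_k+(\pi_j-\pi_k)e_je_k.\end{aligned} \tag{5}$$
Let $\varphi$ be a function of the coordinates other than $j$ and $k$. Then $E_{P^\pi}(M_{jk}\varphi)=0$. If $q_j>c>q_k$, then $\pi_j(1-\pi_k)=\Gamma\pi_k(1-\pi_j)$. In that case (1) gives $E_P(M_{jk}\varphi)\le0$ for all $\varphi\ge0$ and $P\in\mathcal P_i$.

In Steps 2–4, double sums run over pairs with $q_j>c>q_k$. Set
$$\lambda_{jk}=\frac{x_jy_k}{\theta},\qquad\kappa=\frac{b-a}{\theta}\asymp\frac{\nu}{\theta},\qquad\Lambda=1+\kappa B .$$
By (5),
$$\sum_{j,k}\lambda_{jk}M_{jk}=W+\kappa AB=\Lambda W+\kappa B^2 .$$
Since $-aQ_-\le B\le(1-a)Q_-$, we have $\Lambda\in[(1-b)/(1-a),\,b/a]\subset[1/\Gamma,\Gamma]$. Writing $\Pi=\kappa B^2/\Lambda\ge0$, we obtain
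$$(W+\Pi)\,g(W)=\sum_{j,k}\lambda_{jk}M_{jk}\,g(W)/\Lambda. \tag{6}$$

**Step 3: Removing coordinates $j$ and $k$.** Define
$$W_{jk}=W-x_j(Z_j-1+b)+y_k(Z_k-1+a),\qquad\Lambda_k=\Lambda-\kappa y_ke_k .$$
Neither involves $Z_j$ or $Z_k$, and $\Lambda_k\in[1/\Gamma,\Gamma]$. By Step 2, the variable
$$\Xi=\sum_{j,k}\lambda_{jk}M_{jk}\,g(W_{jk})/\Lambda_k$$
satisfies $E_P\Xi\le0$ for every $P\in\mathcal P_i$, with equality under $P^\pi$.

We compare $\Xi$ with (6), using $|M_{jk}|\le C\nu$. Since $|1/\Lambda-1/\Lambda_k|\le\Gamma^2\kappa$, replacing $\Lambda_k$ by $\Lambda$ changes $\Xi$ by at most
$$C\nu\kappa\,\frac{Q_+Q_-}{\theta h}\le\frac Ch .$$
Next, $|W-W_{jk}|\le x_j+y_k\le1$. Expanding $g(W_{jk})$ to first order around $W$ leaves a total remainder of at most
$$\frac{C\nu}{h^3}\sum_{j,k}\lambda_{jk}(x_j+y_k)\le\frac{C}{h^3}\sum_j(x_j^2+y_j^2)\le\frac{Cs^2}{\nu h^3}.$$
Let $\mathcal E=1/h+s^2/(\nu h^3)$ and $V_0=\sum_{j,k}\lambda_{jk}M_{jk}(W-W_{jk})$. We have shown that, for every assignment,
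$$(W+\Pi)\,g(W)=\Xi+\frac{V_0}{\Lambda}\,g'(W)+O(\mathcal E). \tag{7}$$

**Step 4: The variance term.** Checking the two cases with $Z_j\ne Z_k$ gives
$$\begin{aligned}M_{jk}(W-W_{jk})={}&\omega_bx_j\{aZ_j(1-Z_k)+(1-a)(1-Z_j)Z_k\}\\&+\omega_ay_k\{(1-b)Z_j(1-Z_k)+b(1-Z_j)Z_k\}.\end{aligned}$$
Multiplying the first brace by $y_k$ and summing over $k$ gives $\theta+B(1-a-Z_j)$. Multiplying the second by $x_j$ and summing over $j$ gives $\theta+A(1-b-Z_k)$. Hence $|V_0-s^2|\le s^2(|A|+|B|)/\theta$. Because $A=W+B$ and $|1/\Lambda-1|\le C|B|/\theta$,
$$|V_0/\Lambda-s^2|\le Cs^2(|W|+|B|)/\theta .$$

We multiply this bound by $|g'(W)|\le g(W)/h$. By (4) and $s^2\le2\theta$, the term with $|W|$ contributes $O(\mathcal E)$. For the term with $|B|$, use $\Pi\asymp\nu B^2/\theta$ and the arithmetic–geometric mean inequality:
$$\frac{Cs^2|B|}{\theta h}\le\Pi+\frac{C's^4}{\nu\theta h^2}\le\Pi+\frac{2C's^2}{\nu h^2}.$$
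Thus $|(V_0/\Lambda-s^2)g'(W)|\le\Pi g(W)+C\mathcal E$. Substituting in (7) yields
$$\Xi-2\Pi g(W)-C\mathcal E\ \le\ f(W)-Ef(sG)\ \le\ \Xi+C\mathcal E. \tag{8}$$
Taking expectations in the right inequality proves the first claim.

**Step 5: The lower bound under $P^\pi$.** By (8) and $g\le1/h$, it suffices to show that $E_{P^\pi}\Pi\le C$. Sums now run over all subjects.

Since $\sum_ke_k=0$, identity (5) gives $\sum_kM_{jk}=e_jH$, where
$$H=\sum_k\pi_k(1-Z_k)\ge a(n-m)\ge n\nu/\Gamma .$$
When $Z_j\ne Z_k$, the variable $B$ equals $(y_j-y_k)Z_j$ plus a function of the other coordinates. Therefore, under $P^\pi$,
$$\begin{aligned}E(B^2H)&=\sum_{j,k}y_jE(M_{jk}B)\\&=\sum_{j,k}y_j(y_j-y_k)\,\pi_k(1-\pi_j)\,P^\pi(Z_j=1,Z_k=0)\le Cn\nu\sum_jy_j^2 .\end{aligned}$$
So $EB^2\le CQ_-$, and $E\Pi\le C\nu Q_-/\theta\le C$. ∎

### A.3 A Lemma for Dependent Matched Sets

When sets are revealed one at a time, their total conditional variance is random. We show that a small random sample of sets, revealed first, nearly determines this variance unless the mean deficit is large. The device is related to the pinning arguments of Montanari (2008) and Raghavendra and Tan (2012). The final step is Lindeberg's replacement for martingales, as in Bolthausen (1982).

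Assume Condition 1 for the sets in $\mathcal S$. Suppose each $T_i$ has range at most $K$, and let $\sigma^2\ge\sum_{i\in\mathcal S}\sigma_i^2$. Define $\mu_i$, $D$, and $V$ as in Section 3, and put $X_i=T_i-\mu_i$ and $X=\sum_{i\in\mathcal S}X_i$. For a number $\delta$ with $1/\sigma\le\delta\le1/e$, let
$$h=\sigma\delta^{1/6},\qquad\varepsilon=\delta^{1/2},\qquad\Delta=(K+2)\varepsilon\sigma^2,$$
and let $\mathcal V=\{v\ge0:|V(p)-v|\le\Delta\text{ for some }p\in\mathcal P\}$.

**Lemma 3.** *On an enlarged probability space, there are random quantities $\hat p\in\mathcal P$, $S\in\mathbb R$, and $\hat V\ge0$, and an event $\mathcal G$, with the following properties. The constant $C$ depends only on $K$.*

*(a) $X=S-D(\hat p)$ and $ES^2\le C\sigma^2$.*

*(b) On $\mathcal G$ we have $|V(\hat p)-\hat V|\le\Delta$. Moreover, $P\{\mathcal G^c,\ D(\hat p)\le\varepsilon\sigma^2\}\le C\delta^{1/6}$.*

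*(c) For every $f\in\mathcal F_h$ and every Borel function $y:\mathcal V\to\mathbb R$,*
$$E\big[f\{S-y(\hat V)\};\ \mathcal G\big]\le\sup_{v\in\mathcal V}Ef\{\sqrt v\,G-y(v)\}+C\delta^{1/6}.$$

**Proof.** For every $p_i\in\mathcal P_i$, comparison with the uniform law gives $\sigma_i^2/K\le\operatorname{Var}_{p_i}(T_i)\le K\sigma_i^2$. It also shows that $\mu_i$ is within $\sqrt K\sigma_i$ of the uniform mean of $T_i$. Hence $E_{p_i}X_i^4\le K^2E_{p_i}X_i^2\le C\sigma_i^2$.

Form a random subset $R\subset\mathcal S$ by including each index with probability $\rho=\delta^{2/3}$, independently of everything else. Reveal $R$, then the sets in $R$, and then the remaining sets, each group in index order. Let $\hat p_i$ be the conditional law of $\mathbf Z_i$ given everything revealed before it. By convexity, $\hat p_i\in\mathcal P_i$.

Put $d_i=-E_{\hat p_i}X_i\in[0,K]$. The variables $X_i+d_i$ are martingale differences bounded by $K$, and their conditional variances sum to $V(\hat p)\le K\sigma^2$. Their sum $S$ satisfies (a).

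For (b), let $Q=\sum_{i\in\mathcal S}X_i^2$ and $\hat V=\rho^{-1}\sum_{i\in R}X_i^2$. Conditioning on $\mathbf Z$ gives $E(\hat V-Q)^2\le C\sigma^2/\rho$. The variable $Q-V(\hat p)-\sum_id_i^2$ is a sum of martingale differences with second moment at most $C\sigma^2$. Also, $\sum_id_i^2\le KD(\hat p)$.

Let $S_R$ and $V_R$ be the contributions of $R$ to $S$ and $V(\hat p)$. Then $ES_R^2=EV_R\le K\rho\sigma^2$. Define
$$\mathcal G=\{|V(\hat p)-\hat V|\le\Delta,\ V_R\le\varepsilon\sigma^2\}.$$
The inequalities of Chebyshev and Markov give
$$P\{\mathcal G^c,\ D(\hat p)\le\varepsilon\sigma^2\}\le\frac{C}{\rho\varepsilon^2\sigma^2}+\frac{C\rho}{\varepsilon}\le C\delta^{1/6}.$$

For (c), replacing $S$ by $S'=S-S_R$ costs at most $E|S_R|/h\le C\delta^{1/6}$. Condition on $R$ and the assignments in $R$, which fixes $\hat V=v$. If $v\notin\mathcal V$, then $\mathcal G$ cannot occur. Otherwise, define
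$$F(x,u)=Ef\{x-y(v)+\sqrt u\,G\},\qquad u\ge0 .$$
Then $F\ge0$, $|\partial_uF|\le h^{-2}$, and $|\partial_x^3F|\le h^{-3}$.

Let $S'_k$ be the partial sums of the remaining martingale differences, and let $v_k$ be their conditional variances. Set $u_k=v+\Delta-\sum_{l\le k}v_l$, and let $k^*$ be the last index with $u_k\ge0$. The event $\{k^*\ge k\}$ is determined before step $k$. On this event,
$$F(S'_{k-1},u_{k-1})=E_GF(S'_{k-1}+\sqrt{v_k}\,G,\ u_k).$$
The $k$th martingale difference and $\sqrt{v_k}\,G$ have the same conditional mean and variance. Their conditional absolute third moments are at most $Cv_k$. Taylor expansion and summation therefore give
$$EF(S'_{k^*},u_{k^*})\le F(0,v+\Delta)+C\sigma^2/h^3 .$$
On $\mathcal G$, the index $k^*$ is the final one and $u_{k^*}\le3\Delta$. Since $F\ge0$,
$$E[F(S',0);\ \mathcal G]\le F(0,v)+C\big(\Delta/h^2+\sigma^2/h^3\big)\le F(0,v)+C\delta^{1/6}.$$
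Averaging over the conditioning proves (c). ∎

### A.4 Proofs of Theorems 1 and 2

We may assume $\delta\le1/e$. By definition, $\delta$ is at least each of $1/\sigma$, $J/\sigma$, and $1/(\eta\sigma)$. Take $h$, $\varepsilon$, and $\Delta$ as in Section A.3. By (3),
$$V(p)+s^2\asymp\sigma^2\qquad\text{for all }p\in\mathcal P. \tag{9}$$

**Smoothing.** Fix $t$, and put $x=t-\mu$ and $k=\log(1/\delta)$. Define $f_\pm(w)=\ell\{(w-x)/h\pm k\}$. These functions lie in $\mathcal F_h$ and satisfy
$$f_-(w)-\delta\le\mathbf 1\{w\ge x\}\le f_+(w)+\delta .$$
Moreover, $f_\pm(w)=P(w+hL\pm kh\ge x)$ for an independent standard logistic variable $L$. So any normal variable $Y$ with variance at least $\sigma^2/C$ satisfies
$$|Ef_\pm(Y)-P(Y\ge x)|\le C(1+k)h/\sigma\le C\delta^{1/7}. \tag{10}$$

**Upper bound.** Let $P\in\mathcal D_\Gamma$. If $x\le-\varepsilon\sigma^2/2$, choose $p$ with $D(p)=0$. Chebyshev's inequality and (9) then give $\Psi(t)\ge1-C\delta$, and there is nothing to prove. Assume from now on that $x>-\varepsilon\sigma^2/2$.

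Replace $T_i-\mu_i$ by an independent $N(0,s_i^2)$ variable for each $i\in\mathcal C$ in turn. At each step, condition on all other strata and on the normal variables already inserted, and apply Lemma 2. The total error is at most
$$C\Big(\frac Jh+\frac{\sigma^2}{\eta h^3}\Big)\le C\delta^{1/2}.$$
Writing $\tilde f(w)=Ef_+(w+sG)\in\mathcal F_h$, we obtain
$$P(T\ge t)\le E\tilde f(X)+C\delta^{1/2}. \tag{11}$$

Now apply Lemma 3. By part (a), the event $D(\hat p)>\varepsilon\sigma^2$ contributes to $E\tilde f(X)$ at most
$$P(S+sG+hL+kh\ge\varepsilon\sigma^2/2)\le\frac{C}{\varepsilon^2\sigma^2}\le C\delta .$$
By part (b), the rest of $\mathcal G^c$ contributes at most $C\delta^{1/6}$.

For $v\in\mathcal V$, let
$$y(v)=\min\{D(p):p\in\mathcal P,\ |V(p)-v|\le\Delta\}.$$
By compactness, the minimum is attained and $y$ is lower semicontinuous. On $\mathcal G$ we have $D(\hat p)\ge y(\hat V)$, and hence $X\le S-y(\hat V)$. Part (c) gives
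$$\begin{aligned}E[\tilde f(X);\ \mathcal G]&\le\sup_{v\in\mathcal V}E\tilde f\{\sqrt v\,G-y(v)\}+C\delta^{1/6}\\&\le\max_{p\in\mathcal P}E\tilde f\{\sqrt{V(p)}\,G-D(p)\}+\Delta/h^2+C\delta^{1/6}.\end{aligned}$$
By (9) and (10), the right side is at most $\Psi(t)+C\delta^{1/7}$. Combining these bounds with (11) gives $\bar p_D(t)\le\Psi(t)+C\delta^{1/7}$.

**Lower bound.** Let $p$ attain $\Psi(t)$. Let $P^*$ make the strata independent, with laws $p_i$ on $\mathcal S$ and $P_i^\pi$ on $\mathcal C$. Then $P^*\in\mathcal D_\Gamma$, and $P^*\in\mathcal R_\Gamma$ if $n_0=3$.

In $Ef_-(T-\mu)$, replace the strata in $\mathcal C$ by normal variables using the second claim of Lemma 2. Then replace each stratum in $\mathcal S$ by a normal variable with the same mean and variance. By Taylor expansion, each of the latter replacements costs at most $C\sigma_i^2/h^3$. Thus
$$P^*(T\ge t)\ge Ef_-\{\sqrt{V(p)+s^2}\,G-D(p)\}-C\delta^{1/2}\ge\Psi(t)-C\delta^{1/7}.$$

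This proves Theorem 2, and hence the first claim of Theorem 1. The second claim follows because $\bar p_D(T)$ is a valid $p$-value under every $P\in\mathcal D_\Gamma$. ∎

### A.5 Proof of Theorem 3

Apply Lemma 3 with $T_i=U_i$, $\sigma=\sigma_U$, and $\delta=1/\sigma_U$. We may assume that $\delta$ is small. Since $\sum_i\mu_i\le0$, rejection implies
$$S>D(\hat p)+z\Big(\sum_iU_i^2\Big)^{1/2}.$$
The probability of rejecting while $D(\hat p)>\varepsilon\sigma^2$ is therefore at most $P(S>\varepsilon\sigma^2)\le C\delta$.

Let $M=\sum_i(U_i^2-E_{\hat p_i}U_i^2)$, a sum of martingale differences. Since $|U_i|\le1$, we have $\operatorname{Var}_{\hat p_i}(U_i^2)\le4\operatorname{Var}_{\hat p_i}(U_i)$. Hence $P(|M|>\varepsilon\sigma^2)\le C\delta$. Also, $\sum_iU_i^2\ge V(\hat p)+M$.

On $\mathcal G\cap\{|M|\le\varepsilon\sigma^2\}$, rejection thus implies $S\ge y(\hat V)$, where
$$y(v)=z\,(v-\Delta-\varepsilon\sigma^2)_+^{1/2}.$$
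Every $v\in\mathcal V$ is at least $\sigma^2/(2K)$, so $y(v)/\sqrt v\ge z(1-C\varepsilon)$.

Apply parts (b) and (c) of Lemma 3 with the function $f_+$ at $x=0$, and then use (10). The rejection probability is at most $1-\Phi\{z(1-C\varepsilon)\}+C\delta^{1/7}$. Finally,
$$\sup_{z\ge0}\big[\Phi(z)-\Phi\{z(1-C\varepsilon)\}\big]=O(\varepsilon). \qquad∎$$

### A.6 Proof of Theorem 4

Consider one stratum of size $n$. Divide its assignments into four classes according to $(z_1,z_n)$. All four are nonempty. Let $\mathcal A$ be the class $(1,0)$.

The swaps between $\mathcal A$ and any other class form a nonempty biregular bipartite graph. By (1), the average probability of an assignment in that class is at least $1/\Gamma$ times the average in $\mathcal A$. Equality requires $P(\mathbf z)=\Gamma P(\mathbf z')$ on every edge from $\mathbf z\in\mathcal A$ to $\mathbf z'$ in that class. The class $(0,1)$ has the same size as $\mathcal A$, so
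$$E(Z_1-Z_n)\le(1-\Gamma^{-1})P(\mathcal A)\le\frac{(\Gamma-1)|\mathcal A|}{(\Gamma-1)|\mathcal A|+\binom nm}.$$

The law $P^\dagger(\mathbf z)\propto\Gamma^{\mathbf 1\{\mathbf z\in\mathcal A\}}$ satisfies (1) and attains this bound. Any law attaining it must have ratio $\Gamma$ on every edge leaving $\mathcal A$. In Rosenbaum's model, this would require
$$u_1-u_n=1,\qquad u_1-u_2=1,\qquad u_2-u_n=1,$$
which is impossible. By compactness, $E_{P^\dagger}T_i$ exceeds the largest Rosenbaum mean by some $\beta_0>0$.

Let $P$ make the strata independent. Use $P^\dagger$ in the $J$ larger strata, and treat the first subject of each pair with probability $\Gamma/(1+\Gamma)$. Then $E_PT=\mu_R+\beta_0J$, where $\mu_R$ is the largest mean of $T$ over $\mathcal R_\Gamma$. The variance of $T$ is $O(\sigma^2)$ under $P$ and throughout $\mathcal R_\Gamma$.

If $\lambda=\infty$, Chebyshev's inequality gives $P(T\ge\mu_R+\beta_0J/2)\to1$ and $\bar p_R(\mu_R+\beta_0J/2)\to0$.

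If $\lambda<\infty$, the $J$ larger strata have total variance $O(J)=o(\sigma^2)$. The sum over the pairs is stochastically largest under $P$. There it is binomial with variance $\varsigma^2\sim4\Gamma\sigma^2/(1+\Gamma)^2$. Hence $\bar p_R(\mu_R+x\varsigma)\to1-\Phi(x)$ for every $x$. Under $P$, the variable $(T-\mu_R)/\varsigma$ converges in law to $N(\beta\lambda,1)$, where $\beta=\beta_0(1+\Gamma)/(2\sqrt\Gamma)$. The result follows. ∎

### A.7 Proof of Proposition 1

Scaling does not affect $p$-values, so use the scores $(1,0,-\Gamma)$. A law $(p_1,p_2,p_3)\in\mathcal P_i$ has mean $-d$, where $d=\Gamma p_3-p_1\ge0$. The laws $p^+\propto(\Gamma,1,1)$ and $p^-\propto(\Gamma,\Gamma,1)$ both have mean zero. Their variances are
$$v_+=\frac{\Gamma(1+\Gamma)}{\Gamma+2}>v_-=\frac{\Gamma(1+\Gamma)}{2\Gamma+1}.$$

Every law in $\mathcal P_i$ has second moment $(1+\Gamma)p_1+\Gamma d\le v_++\Gamma d$. Hence $V(p)\le Iv_++\Gamma D(p)$. Fix $x>0$ and let $t=x\sqrt{Iv_+}$. For large $I$, the ratio $(t+D)/\sqrt{Iv_++\Gamma D}$ is increasing in $D\ge0$, so $\Psi(t)=1-\Phi(x)$. By Theorem 2, the classical test has critical value $\{z_\alpha+o(1)\}\sqrt{Iv_+}$.

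Assign the first $\lfloor I/2\rfloor$ sets independently from $p^+$. If their total exceeds $z_\alpha\sqrt{Iv_+}$, assign the rest independently from $p^-$. Otherwise, continue with $p^+$. With $Y\sim N(0,1/2)$, the central limit theorem shows that the rejection probability tends to
$$\alpha+E\Big[\Phi\big\{(Y-z_\alpha)\sqrt{2v_+/v_-}\big\}-\Phi\big\{(Y-z_\alpha)\sqrt2\big\};\ Y>z_\alpha\Big]>\alpha. \qquad∎$$
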